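\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\TA}{\operatorname{TA}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cmc}{\mbox{\rm CMC}-$1$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\title[CMC-1 surfaces of nearly least total curvature]
{Mean curvature 1 surfaces in hyperbolic 3-space with nearly least total curvature}
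\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The total absolute curvature of a complete CMC-$1$ surface of genus $\gamma$ with $n$ ends in hyperbolic $3$-space exceeds the Cohn-Vossen bound $2\pi(2\gamma-2+n)$. Rossman, Umehara and Yamada asked when this bound can be improved. We find the best bound for every topological type with at least three ends, except the torus with three ends. In positive genus it is the Cohn-Vossen bound itself. This follows from an existence theorem in which the genus, the limit points of the ends and their growth exponents are all prescribed.
\end{abstract}
\maketitle

Surfaces of constant mean curvature $1$ (\cmc) in hyperbolic $3$-space $H^3$ are locally isometric to minimal surfaces in $\R^3$, and they too are described by holomorphic data \cite{Bryant}. A basic question about them is how small the total curvature can be for a given topology. For a complete minimal surface of genus $\gamma$ with $n$ ends, Osserman's inequality gives the lower bound $4\pi(\gamma-1+n)$. In $H^3$ that bound holds for the dual total curvature \cite{uy5}, but not for the total absolute curvature $\TA(f)$ of the immersion $f$ itself. The general bound for $\TA(f)$ is the strict Cohn-Vossen inequality $\TA(f)>2\pi(2\gamma-2+n)$ \cite{uy1}.

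Rossman, Umehara and Yamada classified the surfaces for which either total curvature is at most $4\pi$, and studied the range up to $8\pi$ \cite{I,II,survey}. They showed that $\TA(f)\ge 2\pi(n-1)$ when $\gamma=0$ and $n$ is odd, and asked which classes of surfaces obey a bound stronger than Cohn-Vossen's \cite[Section~1]{II}. The catenoid cousins give the best bound for $(\gamma,n)=(0,2)$, and the trinoids of \cite{uy6} give it for $(0,3)$. For $(0,4)$ there is numerical evidence \cite{survey}. We know of no result of this kind in positive genus.

The difficulty is the period problem. The constructions known in positive genus impose symmetries, perturb minimal surfaces or horospheres \cite{ruy1,rs,pp,Traizet}, or allow additional ends \cite{Pirola}. A surface close to the Cohn-Vossen bound has no ends to spare, and each of its ends is far from any end of a minimal surface.

In this paper we solve the period problem without symmetry, with the ends prescribed. One usually fixes the hyperbolic Gauss map and tries to make the monodromy of the secondary Gauss map unitary. We proceed in the opposite order. The secondary Gauss map comes from a metric of curvature $1$, so its monodromy is unitary from the start. We then let the Hopf differential become large. The condition that the hyperbolic Gauss map be single-valued turns into a Bohr--Sommerfeld condition on the periods of the Hopf differential, which a small perturbation can satisfy. This perturbation does not change the total curvature.

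Two tools are borrowed. One is the degree formula of Chen and Lin \cite{cl}. The other is the relation between periods and the cross-ratio coordinates of Fock and Goncharov \cite{fg}, found by Gaiotto, Moore and Neitzke \cite{gmn} (see also \cite{Allegretti}); we prove the version that we need.

The results are stated in Section~\ref{sec:summary}, and the tools are collected in Section~\ref{sec:prelim}. Section~\ref{sec:period} solves the period problem. Section~\ref{sec:low} proves the main theorems, apart from one proposition on degenerating Riemann surfaces, which is proved in Section~\ref{sec:deform}. Appendix~\ref{app} contains the estimate for ordinary differential equations used in Section~\ref{sec:period}.

\section{Summary of the results}\label{sec:summary}

We follow the notation of \cite{I,II}. Let $f\colon M\to H^3$ be a complete conformal \cmc{} immersion, with induced metric $ds^2$ and Gaussian curvature $K\le0$. Suppose that
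\[
\TA(f):=\int_M(-K)\,dA
\]
is finite and nonzero. Then $M=\overline M\setminus\{p_1,\dots,p_n\}$ for a compact Riemann surface $\overline M$ of some genus $\gamma$, and the points $p_j$ are the \emph{ends}. The Hopf differential $Q$ is meromorphic on $\overline M$, and we put $d_j=\ord_{p_j}Q$.

The pseudometric $d\sigma^2=(-K)ds^2$ has curvature $1$ and area $\TA(f)$. Its developing map is the \emph{secondary Gauss map} $g$. At $p_j$ it has a cone point of some angle $2\pi\theta_j>0$, and we call $\theta_j$ the \emph{exponent} of the end. (In \cite{II} it is written $\mu_j+1$.)

The \emph{hyperbolic Gauss map} $G$ is a meromorphic function on $M$, with values in the sphere at infinity $\CP^1$. If $d_j\ge-2$, the end is \emph{regular}: $G$ is meromorphic at $p_j$, with some multiplicity $m_j\ge1$, and the end tends to the point $G(p_j)$.

Our main result is the following.

\begin{theorem}\label{thm:A}
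Let $\gamma\ge1$ and $n\ge3$. Let $a_1,\dots,a_n$ be distinct points of the sphere at infinity, and let $\theta_1,\dots,\theta_n$ be positive numbers whose sum $\Theta$ satisfies $\Theta+n\notin2\Z$. If $(\gamma,n)=(1,3)$, assume also that $\Theta>1$.

Then there are infinitely many non-congruent complete \cmc{} immersions of genus $\gamma$ with exactly $n$ ends, such that the $j$-th end has $d_j=-2$, limit point $a_j$ and exponent $\theta_j$. Each of them has
\[
\TA(f)=2\pi(2\gamma-2+n+\Theta).
\]
\end{theorem}

Letting $\Theta\to0$ gives the best lower bound in positive genus. The same method also applies in genus zero, and we obtain:

\begin{theorem}\label{thm:B}
Let $n\ge3$ and $(\gamma,n)\ne(1,3)$, and put
\[
L(\gamma,n)=\begin{cases}
2\pi(2\gamma-2+n)&\text{if $\gamma\ge1$ or $n$ is even},\\
2\pi(n-1)&\text{if $\gamma=0$ and $n$ is odd}.
\end{cases}
\]
Every complete \cmc{} immersion of genus $\gamma$ with $n$ ends has $\TA(f)>L(\gamma,n)$. Conversely, every number that exceeds $L(\gamma,n)$ and is not in $4\pi\Z$ is the total absolute curvature of infinitely many non-congruent such immersions.
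\end{theorem}

In particular, for $n\ge5$ a single handle removes the parity obstruction of \cite{II}. Table~\ref{tab} shows what is now known.

\begin{table}[ht]
\begin{tabular}{|l||c|l|l|}
\hline
Topological type&$\inf\TA/2\pi$&Cohn-Vossen bound&Reference\\
\hline\hline
$\gamma\ge2$, $n\ge3$&$2\gamma-2+n$&sharp&Theorem~\ref{thm:B}\\ \hline
$\gamma=1$, $n\ge4$&$n$&sharp&Theorem~\ref{thm:B}\\ \hline
$\gamma=0$, $n\ge4$ even&$n-2$&sharp&Theorem~\ref{thm:B}\\ \hline
$\gamma=0$, $n\ge3$ odd&$n-1$&not sharp&\cite{II}, Theorem~\ref{thm:B}\\ \hline
$\gamma=0$, $n=2$&$0$&sharp&\cite{Bryant}\\ \hline
$\gamma\ge1$, $n=1$&$\ge2\gamma$&not sharp&\cite{flux}, Section~\ref{sec:prelim}\\ \hline
$\gamma=1$, $n=3$&in $[3,4]$&unknown&Theorem~\ref{thm:A}\\ \hline
$\gamma\ge1$, $n=2$&$\ge2\gamma$&unknown&\cite{uy1}\\ \hline
\end{tabular}
\vspace{0.1in}
\caption{Lower bounds for the total absolute curvature of complete \cmc{} surfaces of genus $\gamma$ with $n$ ends.}\label{tab}
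\end{table}

We do not settle the last two lines of the table, nor do we decide which multiples of $4\pi$ occur. Our surfaces have ends of large multiplicity, so they are not embedded.

Theorem~\ref{thm:A} may be compared with the theorem of Mondello and Panov \cite{mp2}, that in positive genus the Gauss--Bonnet inequality is the only restriction on the angles of a spherical cone metric. Here the metric must in addition have its remaining cone points at the zeros of a Hopf differential, and the period problem must be solved.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Formulas for the total curvature}
The following facts are collected in \cite[Sections~2 and~3]{II}. On $M$ the order of $Q$ equals the branching order of both $g$ and $G$, and
\begin{equation}\label{eq:schwarz}
S(g)-S(G)=2Q,
\end{equation}
where $S$ is the Schwarzian derivative. At a regular end this gives
\begin{equation}\label{eq:lead}
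Q=\Bigl(\frac{m_j^2-\theta_j^2}{4z^2}+\cdots\Bigr)dz^2 .
\end{equation}
The Gauss--Bonnet theorem gives
\begin{equation}\label{eq:ta}
\frac{\TA(f)}{2\pi}=2\gamma-2+n+\sum_{j=1}^n(\theta_j-d_j-2).
\end{equation}
Each term of the last sum is positive, which is the strict Cohn-Vossen inequality. A term with $d_j\le-3$ exceeds $1$, and a term with $d_j\ge-1$ is an integer. Hence
\begin{equation}\label{eq:small}
\theta_j-d_j-2<1\quad\text{implies}\quad d_j=-2\ \text{ and }\ \theta_j<1 .
\end{equation}
By the balancing formula, a surface with one end cannot have $d_1=-2$ \cite[Corollary~3]{flux}. So such a surface has $\TA(f)\ge4\pi\gamma$.

\subsection*{The period problem}
We shall produce surfaces by the next lemma.

\begin{lemma}[\cite{uy3}; see {\cite[Section~2]{I}}]\label{lem:exist}
Let $G$ be a nonconstant meromorphic function and $Q$ a meromorphic $2$-differential on $\overline M$. Suppose that the order of $Q$ equals the branching order of $G$ at every point of $M$, and that the branching order of $G$ at $p_j$ is at least $\ord_{p_j}Q+2$ for every $j$. If \eqref{eq:schwarz} has a solution $g$ with monodromy in $\PSU(2)$, then $G$, $Q$ and $g$ are the data of a complete conformal \cmc{} immersion of $M$.
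\end{lemma}

\subsection*{Spherical metrics as fixed points}
Let $X$ be a compact Riemann surface, and let $\beta=\sum_{i=1}^r\beta_ix_i$ be a divisor with real coefficients $\beta_i>-1$. Put $|\beta|=\sum\beta_i$ and
\[
\varrho=\tfrac12(\chi(X)+|\beta|),
\]
and assume $\varrho>0$. A \emph{reference metric} is a conformal metric $h$ that is smooth away from the $x_i$ and equals $e^{\varphi}|z|^{2\beta_i}|dz|^2$ near $x_i$, with $\varphi$ smooth. Its curvature form $\kappa$ is smooth and has integral $4\pi\varrho$. We identify metrics with their area forms, and write $\Delta v=(v_{xx}+v_{yy})\,dx\wedge dy$.

Let $\cB(X)=C^0(X)/\R$, with norm $\|v\|=\osc v=\max v-\min v$. Define $\Phi\colon\cB(X)\to\cB(X)$ by
\begin{equation}\label{eq:Phi}
-\Delta(\Phi v)=2(\sigma_v-\kappa),\qquad
\sigma_v=4\pi\varrho\,\frac{e^vh}{\int_Xe^vh}.
\end{equation}
Since $h\in L^p$ for some $p>1$, the map $\Phi$ is continuous and sends bounded sets to bounded sets of $W^{2,p}$. So it is compact.

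If $\Phi v=v$, then $\sigma_v$ has curvature $1$, area $4\pi\varrho$, and a cone point of angle $2\pi(1+\beta_i)$ at $x_i$. Its developing map has monodromy in $\PSU(2)$. Up to a rotation, it equals $z^{1+\beta_i}$ in a suitable coordinate at $x_i$ \cite[Proposition~4]{Bryant}.

\begin{defn}
The pair $(X,\beta)$ is \emph{essential} if, for some reference metric, there is a ball $B\subset\cB(X)$ such that $\Phi$ has no fixed point on $\partial B$ and the Leray--Schauder degree $\deg(I-\Phi,B,0)$ is nonzero.
\end{defn}

\begin{fact}[Chen and Lin \cite{cl}; see also {\cite[Theorem~7]{Eremenko}}]
Suppose that $\varrho-\sum_{i\in J}(1+\beta_i)$ is not a nonnegative integer for any $J\subset\{1,\dots,r\}$. Expand
\[
\Gamma(x)=(1-x)^{\chi(X)-r}\prod_{i=1}^r\bigl(1-x^{1+\beta_i}\bigr)=\sum_\lambda\nu_\lambda x^\lambda .
\]
Then the fixed points of $\Phi$ form a bounded set, and the degree of $I-\Phi$ on a large ball is
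\[
\mathfrak d(X,\beta)=\sum_{\lambda<\varrho}\nu_\lambda .
\]
\end{fact}

The parameter called $\rho$ in \cite{cl} is our $8\pi\varrho$. That paper uses a particular $h$ and the Sobolev space $H^1$, but neither choice affects the degree. Changing $h$ conjugates $\Phi$ by a translation. Also $\Phi$ maps both $H^1$ and $C^0$ compactly into their intersection, so the commutativity property of the fixed point index applies \cite{gd}.

\subsection*{Flat surfaces from triangulations}
By a \emph{triangulation} $\cT$ we mean a closed oriented surface glued from triangles, in which \emph{every edge joins two different vertices}. Several edges may join the same two vertices. Let $p_1,\dots,p_n$ be the vertices and $E$ the set of edges. If the genus is $\gamma$, there are $4\gamma-4+2n$ triangles.

Triangulations exist for all $\gamma\ge0$ and $n\ge3$. For $n=3$, pull back the upper and lower half-planes by the function $x$ on the curve $y^{2\gamma+1}=x(x-1)$. Cutting a triangle into three adds a vertex.

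We recall a standard construction (see \cite{bs}). Let $Z=(Z_e)_{e\in E}$ with $\operatorname{Im}Z_e>0$. To each edge $e$ assign the strip
\[
\Sigma_e=\{\zeta=x+yZ_e \;;\; x\in\R,\ 0\le y\le1\},
\]
with marked points $0$ and $Z_e$. We regard $e$ as the line $y=1/2$, and call $Z_e/2$ its \emph{midpoint}. The two ends of $\Sigma_e$ point to the vertices of $e$, and its two boundary lines face the triangles adjacent to $e$. By the symmetry $\zeta\mapsto Z_e-\zeta$, no orientation of $e$ is needed.

Each of the three lines facing a triangle $T$ is divided by its marked point into two half-lines. Glue isometrically the half-lines that point to the same vertex of $T$. The three marked points become one point $q_T$, of angle $3\pi$. Near $p_j$ the strips form a half-infinite cylinder with period $W_j=\sum_{e\ni p_j}Z_e$.

Adding the points $p_j$, we get a compact Riemann surface $X_Z$ with a meromorphic $2$-differential $Q_Z=d\zeta^2$. Its zeros are the points $q_T$, all simple. Its poles are the points $p_j$, where
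\begin{equation}\label{eq:pole}
Q_Z=\Bigl(\frac{W_j}{2\pi i}\Bigr)^2\frac{dz^2}{z^2},\qquad z=e^{2\pi i\zeta/W_j}.
\end{equation}
The transition functions between the charts $\zeta$, $\zeta^{2/3}$ and $z$ are holomorphic in $Z$, so the $X_Z$ form a holomorphic family.

Suppose $Z=i\ell$ with $\ell\in\R_+^E$. Then the segments joining the marked points form the graph dual to $\cT$, with edge lengths $\ell_e$. The surface $X_{i\ell}$ is this graph with a half-infinite cylinder attached along the boundary of each face.

Given exponents $\theta_j>0$, we always put on $X_Z$ the divisor
\begin{equation}\label{eq:beta}
\beta=\sum_{j=1}^n(\theta_j-1)p_j+\sum_Tq_T .
\end{equation}

\section{Solution of the period problem}\label{sec:period}

\begin{theorem}\label{thm:period}
Let $\cT$ be a triangulation with $n\ge3$ vertices, let $\ell\in\R_+^E$, and let $\theta_1,\dots,\theta_n>0$. Suppose that $(X_{i\ell},\beta)$ is essential, and let $a_1,\dots,a_n\in\CP^1$ be distinct.

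Then for every sufficiently large $N$ there are $Z=i\ell+O(1/N)$ and a complete conformal \cmc{} immersion of $X_Z\setminus\{p_1,\dots,p_n\}$ with Hopf differential $N^2Q_Z$, whose end $p_j$ has exponent $\theta_j$ and limit point $a_j$. Its multiplicities are
\[
m_j=\frac N\pi\sum_{e\ni p_j}\ell_e+O(1).
\]
In particular, infinitely many of these immersions are non-congruent.
\end{theorem}

\begin{proof}
After a rigid motion of $H^3$, we may assume that the $a_j$ are finite.

\subsection*{Step 1: a compact set of metrics}
Put $X=X_{i\ell}$, and let $h$ and $B$ be as in Definition~1. Let $\cZ$ be a small closed polydisc centered at $i\ell$. For $Z\in\cZ$, identify $X_Z$ with $X$ by diffeomorphisms that depend smoothly on $Z$, match the points $p_j$ and $q_T$, and are conformal near them.

On $X_Z$ use the reference metric whose area form is $h$. Then \eqref{eq:Phi} defines maps $\Phi_Z$ of $\cB(X)$, and $(Z,v)\mapsto\Phi_Zv$ is continuous and compact. After shrinking $\cZ$, no $\Phi_Z$ has a fixed point on $\partial B$. The set
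\[
\cK=\{(Z,v)\in\cZ\times\overline B \;;\; \Phi_Zv=v\}
\]
is compact.

For $(Z,v)\in\cK$, let $g$ be a developing map of $\sigma_v$, and write $S(g)=-2R\,d\zeta^2$ in the flat charts of $Q_Z$. These charts are unique up to $\zeta\mapsto\pm\zeta+c$, so $R$ is a single-valued function. It is holomorphic away from the $q_T$. This includes the points $p_j$, by \eqref{eq:pole}, since $S(g)$ has at most a double pole there in the coordinate $z$.

The function $R$ depends continuously on $(Z,v)$, uniformly on compact sets that avoid the $q_T$. Away from the $p_j$ this follows from elliptic regularity, and near them from the maximum principle. All estimates below are uniform on $\cK$.

\subsection*{Step 2: a point of $\CP^1$ for each end}
Fix $(Z,v)\in\cK$ and put $M=X_Z\setminus\{p_1,\dots,p_n\}$. Let $G$ be a solution of
\begin{equation}\label{eq:G}
S(G)=S(g)-2N^2Q_Z .
\end{equation}
It is a ratio of two solutions of the linear equation that reads, in flat charts,
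\begin{equation}\label{eq:ode}
u''=(N^2+R)\,u .
\end{equation}
Near $q_T$ use instead the coordinate in which $g=z^2$. Since $Q_Z$ vanishes at $q_T$, the linear equation is then $z^2u''+(-\frac34+O(z^3))u=0$. Its exponents are $-1/2$ and $3/2$, and its log-term coefficient vanishes \cite[Appendix~A]{I}. So $G$ is meromorphic on the universal cover $\widetilde M$. It has simple branch points over the $q_T$, and no others.

In each strip $\Sigma_e$ with $e\ni p_j$, take the coordinate $\zeta=x+yZ_e$ for which $p_j$ lies at $x=-\infty$. Let $U_j$ be the union, over these strips, of the sets
\[
\{x<-1\}\cup\{x<1,\ \tfrac13<y<\tfrac23\}.
\]
It is a punctured disc around $p_j$, and it contains the midpoints of the edges at $p_j$. Its charts differ by translations, and it is invariant under $\zeta\mapsto\zeta-s$ for $s\ge0$. The function $R$ is uniformly bounded on it.

For large $N$, Lemma~\ref{lem:riccati} gives a holomorphic function $\eta_j=O(1/N)$ on $U_j$ such that
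\begin{equation}\label{eq:u}
u=\exp\int(N+\eta_j)\,d\zeta
\end{equation}
solves \eqref{eq:ode}. In the coordinates $(x,y)$ neither $U_j$ nor the flow depends on $Z$, so $\eta_j$ is continuous in $(Z,v)$.

Lift $\cT$ to an ideal triangulation of $\widetilde M$. An ideal vertex $P$ over $p_j$ corresponds to a component of the preimage of $U_j$. On this component \eqref{eq:u} has the form
\begin{equation}\label{eq:A}
u=c\,\frac{G-A_P}{\sqrt{G'}}
\end{equation}
for a unique $A_P\in\CP^1$, where $A_P=\infty$ means $u=c/\sqrt{G'}$. Since $\eta_j$ is defined on $M$ itself, the map $P\mapsto A_P$ is equivariant for the monodromy of $G$.

\subsection*{Step 3: the cross-ratios}
Let $e$ be an edge, and lift it to $\widetilde M$. In its strip let $P_1$ be the vertex at $x=-\infty$ and $P_3$ the vertex at $x=+\infty$. Let $T=P_1P_2P_3$ be the triangle on the side $y=0$, and $T'=P_1P_3P_4$ the triangle on the side $y=1$. Writing $A_k=A_{P_k}$, put
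\[
\chi_e=\frac{(A_1-A_2)(A_3-A_4)}{(A_2-A_3)(A_4-A_1)} .
\]
This depends neither on the lift, nor on the choice of $G$, nor on the orientation of $e$. To estimate it, choose $G$ so that the four $A_k$ are finite. We write $\doteq$ for equality up to a fourth root of unity and a factor $1+O(1/N)$.

Let $P$ be a vertex of $T$. On the two strips of the sides of $T$ at $P$, glued along the half-line from $q_T$ to $P$, let $\zeta_{P,T}$ be the flat coordinate that vanishes at $q_T$ and has real part $-\infty$ at $P$. The midpoints of these two sides are joined within the lift of $U_j$ by a path of bounded length. So \eqref{eq:u} has a constant multiple that satisfies
\[
u_{P,T}=\exp\bigl(N\zeta_{P,T}+O(1/N)\bigr)
\]
at both midpoints. Let $c_{P,T}$ be its constant in \eqref{eq:A}. We need this constant only up to a fourth root of unity, so the sign of $\zeta$ and the branch of $\sqrt{G'}$ do not matter.

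At the midpoint of a side $PP'$ of $T$ we have $\zeta_{P',T}=-\zeta_{P,T}$. By \eqref{eq:u}, the Wronskian of $u_{P,T}$ and $u_{P',T}$ there is therefore $\doteq2N$. Computing the Wronskian from \eqref{eq:A}, we get
\begin{equation}\label{eq:wr}
c_{P,T}\,c_{P',T}\,(A_P-A_{P'})\doteq2N .
\end{equation}
In particular $A_P\ne A_{P'}$ for adjacent vertices, so $\chi_e\in\C\setminus\{0\}$.

On the strip of $e$,
\[
\zeta_{P_1,T}=\zeta,\quad \zeta_{P_1,T'}=\zeta-Z_e,\quad
\zeta_{P_3,T}=-\zeta,\quad \zeta_{P_3,T'}=Z_e-\zeta .
\]
Comparing at the midpoint of $e$ gives $c_{P_1,T'}\doteq e^{-NZ_e}c_{P_1,T}$ and $c_{P_3,T}\doteq e^{-NZ_e}c_{P_3,T'}$. Apply \eqref{eq:wr} to the sides $P_1P_2$, $P_2P_3$ of $T$ and to the sides $P_3P_4$, $P_4P_1$ of $T'$. This gives
\[
\chi_e\doteq\frac{c_{P_3,T}}{c_{P_3,T'}}\cdot\frac{c_{P_1,T'}}{c_{P_1,T}}\doteq e^{-2NZ_e}.
\]
So $\chi_ee^{2NZ_e}$ is a continuous function on $\cK$, with values close to $\{\pm1,\pm i\}$. Taking the logarithm with argument in $(-\pi/4,7\pi/4)$, we obtain
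\begin{equation}\label{eq:wkb}
\chi_e=\exp\bigl(-2NZ_e+\cE_e(Z,v)\bigr).
\end{equation}
Here $\cE_e$ is continuous on $\cK$ and bounded independently of $N$. By Tietze's theorem we extend it to $\cZ\times\overline B$, still with a bound independent of $N$.

\subsection*{Step 4: the Bohr--Sommerfeld condition}
Let $\chi_e^0$ be the cross-ratio obtained by putting $a_j$ in place of $A_P$ for every $P$ over $p_j$. It is finite and nonzero, because every edge joins different vertices. Fix a logarithm of it, and let $k_e$ be an integer nearest to $N\ell_e/\pi$. Define a continuous map $Y\colon\cZ\times\overline B\to\C^E$ by
\[
Y_e(Z,v)=\frac{2\pi ik_e+\cE_e(Z,v)-\log\chi_e^0}{2N}=i\ell_e+O(1/N).
\]
For large $N$ its values lie in the interior of $\cZ$. Hence the compact maps
\[
(Z,v)\longmapsto\bigl(i\ell+s(Y(Z,v)-i\ell),\ \Phi_{i\ell+s(Z-i\ell)}\,v\bigr),\qquad 0\le s\le1,
\]
have no fixed point on the boundary of $\cZ\times\overline B$. For $s=0$ the degree is $\deg(I-\Phi,B,0)\ne0$. So there is a fixed point $(Z,v)$ for $s=1$. It lies in $\cK$, it has $Z=i\ell+O(1/N)$, and by \eqref{eq:wkb} it satisfies $\chi_e=\chi_e^0$ for every $e$.

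\subsection*{Step 5: the surface}
For this $(Z,v)$, normalize $G$ so that the three vertices of one lifted triangle satisfy
\begin{equation}\label{eq:Aa}
A_P=a_j\qquad\text{when $P$ lies over $p_j$}.
\end{equation}
Three distinct points and a cross-ratio determine the fourth point. So \eqref{eq:Aa} passes from each triangle to its neighbors, and holds for all $P$. By equivariance, the monodromy of $G$ fixes $a_1$, $a_2$ and $a_3$. Thus $G$ is single-valued on $M$. It is meromorphic at $p_j$, since $S(G)$ has at most a double pole there.

By \eqref{eq:A}, the $\zeta$-derivative of $1/(G-a_j)$ on $U_j$ is $-c^2/u^2$. By \eqref{eq:u} this is unbounded as $x\to-\infty$. A function holomorphic at $p_j$ has bounded $\zeta$-derivative there, so $G(p_j)=a_j$.

The differential $N^2Q_Z$ has simple zeros at the branch points of $G$ in $M$, no other zeros, and double poles at the $p_j$. By \eqref{eq:G} and Lemma~\ref{lem:exist}, the triple $(G,N^2Q_Z,g)$ defines the required immersion. The formula for $m_j$ follows from \eqref{eq:lead} and \eqref{eq:pole}.
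\end{proof}

\section{Surfaces with nearly least total curvature}\label{sec:low}

It remains to find essential pairs $(X_{i\ell},\beta)$. The degree formula cannot be applied to them directly, because it gives zero when the exponents are small and generic. We therefore choose $\ell$ so that $X_{i\ell}$ is close to a nodal surface. On one side of the node the metric will collapse, and the other side will see all the cone points of the collapsed side as a single one. Colliding cone points were used in a similar way in \cite{mp1}.

Let $X'$ and $X''$ be compact Riemann surfaces. Let $z$ and $w$ be coordinates centered at $x'\in X'$ and $x''\in X''$, defined for $|z|<2$ and $|w|<2$. For $0<t<1$, remove the discs $|z|\le t$ and $|w|\le t$, and identify the annuli $t<|z|<1$ and $t<|w|<1$ by $zw=t$. We call the result $X^t$.

\begin{proposition}\label{prop:plumb}
Let $\beta'$ and $\beta''$ be divisors on $X'$ and $X''$, with coefficients greater than $-1$ and supports outside the coordinate discs. Let $\gamma''$ be the genus of $X''$, and put
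\[
\beta_0=|\beta''|-2\gamma''.
\]
Suppose that $\beta_0>-1$, that $(X',\beta'+\beta_0x')$ satisfies the hypotheses of the Fact in Section~\ref{sec:prelim}, and that $\mathfrak d(X',\beta'+\beta_0x')\ne0$. Then $(X^t,\beta'+\beta'')$ is essential for all small $t$.
\end{proposition}

The proof is given in Section~\ref{sec:deform}. The next lemma shows that such families occur among the surfaces $X_{i\ell}$.

Let $\cT^+$ and $\cT^-$ be triangulations, with chosen triangles $T^+$ and $T^-$. Removing these two triangles and gluing along their boundaries gives a triangulation $\cT=\cT^+\#\,\cT^-$.

\begin{lemma}\label{lem:sum}
There are compact Riemann surfaces $X^\pm$, of the same genera as $\cT^\pm$, such that for all small $t$ the surface $X^t$ formed from them is $X_{i\ell}$, for the triangulation $\cT$ and some $\ell$.

The points $p_j$ and $q_T$ are points of $X^\pm$ that do not depend on $t$ and lie outside the coordinate discs. The surface $X^+$ carries all vertices of $\cT^+$, and the $q_T$ for its triangles $T\ne T^+$. The surface $X^-$ carries the vertices of $\cT^-$ other than those of $T^-$, and the $q_T$ for its triangles $T\ne T^-$.
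\end{lemma}

\begin{proof}
Let $C$ be the flat cone of angle $3\pi$. We view it as a tripod of three rays with three half-planes attached. Let $X^+$ be the surface of $\cT^+$ with all edge lengths $1$. A neighborhood of $q_{T^+}$ is isometric to a neighborhood of the apex of $C$.

In the graph dual to $\cT^-$, give every edge length $1$. Delete the vertex dual to $T^-$, and extend its three edges to infinite legs. Three faces become unbounded. The $i$-th of them is bounded by the legs $j$ and $k$, where $\{i,j,k\}=\{1,2,3\}$, and by some number $n_i\ge0$ of finite edges. Attach half-planes to these three faces, and half-infinite cylinders to the others.

Solve the three equations $s_j+s_k=n_i$. For large $x$, send the point at distance $x$ along the $j$-th leg to the point at distance $x+s_j$ along the $j$-th ray of $C$. This extends to an isometry on each of the three half-planes. So the surface has an end isometric to the end of $C$. Fill in this end and the ends of the cylinders, and call the result $X^-$.

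Now scale $X^-$ by a small factor $\tau$, and use it to replace a neighborhood of $q_{T^+}$ in $X^+$. We get the graph dual to $\cT$ with a half-infinite cylinder on each face. Its edge lengths are $\tau$ on the finite edges from $\cT^-$, $1-\tau s_j$ on the three common edges, and $1$ elsewhere.

Let $\zeta$ be the flat coordinate of $C$. As coordinates at the two sides of the node, take suitable constant multiples of $\zeta^{2/3}$ on $X^+$ and of $\zeta^{-2/3}$ on $X^-$. The gluing then sets their product equal to $t=\mathrm{const}\cdot\tau^{2/3}$.
\end{proof}

\subsection*{The case $\gamma\ge1$}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\cT^-$ have genus $1$ and three vertices, hence six triangles. Let $\cT^+$ have genus $\gamma-1$ and $n$ vertices. Then $\cT$ has genus $\gamma$ and $n$ vertices. We apply Proposition~\ref{prop:plumb} with $X'=X^-$ and $X''=X^+$, dividing the divisor \eqref{eq:beta} between them as in Lemma~\ref{lem:sum}.

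The torus $X'$ carries five points $q_T$ and no ends. The surface $X''$ carries all $n$ ends and $4\gamma-9+2n$ points $q_T$. Hence
\[
\theta_0:=1+\beta_0=1+(\Theta-n)+(4\gamma-9+2n)-2(\gamma-1)=\Theta+n+2\gamma-6 .
\]
By our assumptions, $\theta_0>0$ and $\theta_0\notin2\Z$.

For the pair $(X',\beta'+\beta_0x')$ we have $\varrho=2+\theta_0/2$. Neither $\varrho$ nor $\varrho-\theta_0$ is an integer, so the Fact applies, with
\[
\Gamma(x)=\frac{(1+x)^5}{1-x}\,\bigl(1-x^{\theta_0}\bigr).
\]
Thus $\mathfrak d$ is the sum of the coefficients of $x^j$ in $(1+x)^5/(1-x)$, over the integers $j\ge0$ with $|j-2|<\theta_0/2$. These coefficients are positive, and $j=2$ always occurs. So $\mathfrak d>0$.

By Proposition~\ref{prop:plumb} and Lemma~\ref{lem:sum}, the pair $(X_{i\ell},\beta)$ is essential for some $\ell$. Theorem~\ref{thm:period} gives the immersions, and \eqref{eq:ta} gives their total curvature.
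\end{proof}

Theorem~\ref{thm:B} for $\gamma\ge1$ follows from Theorem~\ref{thm:A} and the strict Cohn-Vossen inequality. Indeed, $2\pi(2\gamma-2+n+\Theta)$ lies in $4\pi\Z$ exactly when $\Theta+n\in2\Z$.

\subsection*{The case $\gamma=0$}
The next two propositions and the strict Cohn-Vossen inequality complete the proof of Theorem~\ref{thm:B}.

\begin{proposition}
Let $n\ge3$ and $\Theta>0$, with $\Theta+n\notin2\Z$. If $n$ is odd, assume $\Theta>1$. Then there are infinitely many non-congruent complete \cmc{} immersions of genus zero with $n$ ends and $\TA(f)=2\pi(n-2+\Theta)$.
\end{proposition}

\begin{proof}
Write $\varrho=(n-2+\Theta)/2=k+b$, where $k\ge1$ is an integer and $0<b<1$. Then $\Theta>b$: for even $n$ we have $\Theta\ge2b$, and for odd $n$ we have $\Theta>1$. Choose $s$ with
\[
b<2s<\min\{1,\,2b,\,\Theta\}.
\]
Put $\varepsilon=0$ if $n=3$, and otherwise choose $0<\varepsilon<\min\{b-s,\,\Theta-2s\}$. Let
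\[
\theta_1=\theta_2=s,\qquad\theta_3=\Theta-2s-\varepsilon,
\]
and let $\theta_4,\dots,\theta_n$ be positive with sum $\varepsilon$.

Let $\cT^+$ be the sphere made of two triangles, with vertices $p_1,p_2,p_3$. Let $\cT^-$ be a sphere with $n$ vertices. This time we take $X'=X^+$ and $X''=X^-$. Then $X'$ carries $p_1,p_2,p_3$ and one point $q_T$, while $X''$ carries the other ends and $2n-5$ points $q_T$. So $\theta_0:=1+\beta_0=n-1+\varepsilon$, and
\[
\Gamma(x)=\frac{(1+x)(1-x^s)^2}{(1-x)^2}\,\bigl(1-x^{\theta_3}\bigr)\bigl(1-x^{\theta_0}\bigr).
\]

The coefficient of $x^j$ in $(1+x)/(1-x)^2$ is $\omega_j=2j+1$ for $j\ge0$. Put $\omega_j=0$ for $j<0$. Let $D(\lambda)$ be the sum of the coefficients of the first factor of $\Gamma$ over all exponents less than $\lambda$. For $j\in\Z$ we have
\[
D(j+y)=\omega_j\quad(0<y<s),\qquad D(j+y)=-\omega_j\quad(s<y<2s).
\]
In both cases none of $y$, $y-s$, $y-2s$ is an integer. Now
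\begin{align*}
\varrho&=k+b,&\varrho-\theta_3&=(n-2-k)+(2s-b+\varepsilon),\\
\varrho-\theta_0&=(k-n+1)+(b-\varepsilon),&\varrho-\theta_3-\theta_0&=(-1-k)+(2s-b).
\end{align*}
The fractional parts lie in $(s,2s)$ in the left column, and in $(0,s)$ in the right column. So the Fact applies, and
\begin{align*}
\mathfrak d&=D(\varrho)-D(\varrho-\theta_3)-D(\varrho-\theta_0)+D(\varrho-\theta_3-\theta_0)\\
&=-\omega_k-\omega_{n-2-k}+\omega_{k-n+1}<0 .
\end{align*}
We conclude as in the proof of Theorem~\ref{thm:A}.
\end{proof}

The weak form of the next inequality, and its strict form for $n=3$, are due to Rossman, Umehara and Yamada \cite{II}. The argument with rotation angles is theirs; see also \cite{mp1}.

\begin{proposition}
If $\gamma=0$ and $n\ge3$ is odd, then $\TA(f)>2\pi(n-1)$.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{eq:ta} and \eqref{eq:small}, all $d_j=-2$, all $\theta_j<1$, and $\sum\theta_j\le1$. Take a coordinate $z$ on the sphere for which $\infty$ is a point of $M$ with $Q\ne0$.

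The functions $g/\sqrt{g'}$ and $1/\sqrt{g'}$ span the solutions of a second order equation, whose monodromy in this basis lies in $\SU(2)$. Around a zero of $Q$ of order $\xi$ the monodromy is $(-1)^\xi I$, and these orders add up to the even number $2n-4$. At $p_j$ the exponents are $(1\pm\theta_j)/2$. So the monodromy there is $-D_j$, where $D_j$ has eigenvalues $e^{\pm i\pi\theta_j}$. Since $n$ is odd, $D_1\cdots D_n=-I$ for a standard system of loops.

The partial products are the vertices of a broken geodesic from $I$ to $-I$ in the unit sphere $\SU(2)$. Its length is $\pi\sum\theta_j\le\pi$, so it is a minimizing geodesic. Hence $D_j=\exp(\pi\theta_jV)$ for one unit vector $V\in\mathfrak{su}(2)$.

The eigenvectors of $V$ give solutions $u_\pm$ with exponent $(1\pm\theta_j)/2$ at every $p_j$. Put $\hat g=u_+/u_-$. Then $d\log\hat g$ is single-valued, with residue $\theta_j$ at $p_j$. Since $\hat g$ has the same branching as $g$, the $1$-form $Q/d\log\hat g$ is holomorphic on $M$. By \eqref{eq:lead} its residue at $p_j$ is $(m_j^2-\theta_j^2)/(4\theta_j)>0$. This contradicts the residue theorem.
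\end{proof}

\section{Deformation of spherical metrics across a node}\label{sec:deform}

Here we prove Proposition~\ref{prop:plumb}. The letter $C$ denotes constants independent of $t$. Let $D_r\subset X'$ be the disc $|z|<r$. For $t<r\le1$, let $\Omega_r$ be the complement of $X'\setminus D_r$ in $X^t$. It is also the complement of $\{|w|\le t/r\}$ in $X''$. By the definition of $\beta_0$, the number $\varrho$ is the same for $(X^t,\beta'+\beta'')$ and for $(X',\beta'+\beta_0x')$.

\subsection*{The reference metrics}
Choose a reference metric $h'$ for $(X',\beta'+\beta_0x')$ that equals $|z|^{2\beta_0}|dz|^2$ on $D_1$. Let $\kappa'$ be its curvature form, and $\Phi'$ the map \eqref{eq:Phi}.

The divisor $\beta''-(2+\beta_0)x''$ has degree $2\gamma''-2$. So, by solving Poisson's equation, we find a flat conformal metric $h''$ on $X''$ with these orders. After scaling,
\[
h''=|w|^{-4-2\beta_0}e^{\varphi(w)}|dw|^2\qquad(|w|<2),
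\]
where $\varphi$ is harmonic and $\varphi(0)=0$. When $zw=t$, this gives
\[
t^{2+2\beta_0}h''=|z|^{2\beta_0}e^{\varphi(t/z)}|dz|^2 .
\]

Fix a smooth function $\phi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Define a reference metric $h_t$ on $X^t$ as follows. It is $h'$ outside $\Omega_{2\sqrt t}$, it is $t^{2+2\beta_0}h''$ on $\Omega_{\sqrt t}$, and in between it is
\[
|z|^{2\beta_0}\exp\bigl(\phi(|z|/\sqrt t)\,\varphi(t/z)\bigr)\,|dz|^2 .
\]
Let $\kappa_t$ be its curvature form, and $\Phi^t$ the map \eqref{eq:Phi}. Within $\Omega_1$, the form $\kappa_t$ is supported in $\sqrt t\le|z|\le2\sqrt t$. There $\varphi(t/z)=O(\sqrt t)$, so $|\kappa_t|\le C|z|^{-1}|dz|^2$.

\subsection*{A barrier}
Put $\alpha=\min\{1,\,2+2\beta_0\}>0$. Let $\mu$ be the area form on $X''\setminus\{x''\}$ that equals $|w|^{-2-\alpha}|dw|^2$ for $|w|<1$, and $h''$ elsewhere. On the neck $t^\alpha\mu=|z|^{\alpha-2}|dz|^2$. Hence
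\begin{equation}\label{eq:major}
h_t+|\kappa_t|\le Ct^\alpha\mu\quad\text{on }\Omega_1,\qquad\int_{\Omega_r}h_t\le Cr^\alpha .
\end{equation}

There is a continuous function $\psi$ on $X''\setminus\{x''\}$ with $\Delta\psi=\mu$ and $\psi=O(|w|^{-\alpha})$ at $x''$. To find it, start from a cutoff of $\alpha^{-2}|w|^{-\alpha}+c\log|w|$. Choose $c$ so that the remaining Poisson equation on $X''$, whose right-hand side is in $L^p$, is solvable. Then $t^\alpha|\psi|\le Cr^\alpha$ on $\Omega_r$.

Let $v$ lie in a fixed ball of $\cB(X^t)$, and put $u=\Phi^tv$. By \eqref{eq:major}, the functions $\pm u+Ct^\alpha\psi$ are subharmonic on $\Omega_1$. So
\begin{equation}\label{eq:barrier}
\min_{|z|=r}u-Cr^\alpha\le u\le\max_{|z|=r}u+Cr^\alpha\qquad\text{on }\Omega_r .
\end{equation}

\subsection*{Comparison of the two maps}
Put $\delta=t^{1/4}$, and take $t$ so small that $2\sqrt t<\delta$. Choose a continuous map $\pi_t\colon X^t\to X'$ that is the identity on $X'\setminus D_\delta$ and sends $\overline\Omega_\delta$ onto $\overline D_\delta$. Then $Jv=v\circ\pi_t$ embeds $\cB(X')$ isometrically in $\cB(X^t)$.

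Define $\Psi_tv\in\cB(X')$ in the same way as $\Phi'v$, but with $h'$ replaced by zero on $D_\delta$ in the formula for $\sigma_v$. This uses only the restriction of $v$ to $X'\setminus D_\delta$. So it makes sense for $v\in\cB(X^t)$ as well, and $\Psi_tJ=\Psi_t$ on $\cB(X')$.

On bounded sets, $L^p$ estimates on $X'$ give three properties. The functions $\Psi_tv$ are equicontinuous. The maps $\Psi_t$ are uniformly Lipschitz with respect to the oscillation on $X'\setminus D_\delta$. Finally, $\Psi_t\to\Phi'$ uniformly as $t\to0$.

\begin{lemma}\label{lem:compare}
As $t\to0$, we have $\|\Phi^tv-J\Psi_tv\|\to0$ uniformly for $v$ in balls of $\cB(X^t)$ of any fixed radius about $0$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $t_k\to0$ and bounded $v_k$ such that $u_k=\Phi^{t_k}v_k-J\Psi_{t_k}v_k$ has $\|u_k\|\ge\varepsilon>0$. By \eqref{eq:barrier} and equicontinuity, for each fixed $r$ and all large $k$,
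\begin{equation}\label{eq:osc}
\|u_k\|\le\osc_{X'\setminus D_r}u_k+o_r,
\end{equation}
where $o_r$ is independent of $k$ and tends to $0$ with $r$.

Outside $D_\delta$, the equations for $\Phi^tv$ and $\Psi_tv$ differ only in the normalizing integrals. By \eqref{eq:major} the ratio of these integrals tends to $1$. So $\Delta u_k\to0$ in $L^p$ on compact subsets of $X'\setminus\{x'\}$.

Normalize $u_k/\|u_k\|$ to take values in $[0,1]$. A subsequence converges locally uniformly on $X'\setminus\{x'\}$ to a bounded harmonic function, which must be constant. Dividing \eqref{eq:osc} by $\|u_k\|$ and passing to the limit gives $1\le o_r/\varepsilon$. This is false for small $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plumb}]
By the Fact, there is $\Lambda$ such that every fixed point of $\Phi'$ has norm less than $\Lambda$. Let $B'\subset\cB(X')$ and $B^t\subset\cB(X^t)$ be the balls of radius $\Lambda$ about $0$.

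We claim that $\|v-J\Psi_tv\|$ has a positive lower bound on $\partial B^t$, uniformly for small $t$. Otherwise there are $t_k\to0$ and $v_k\in\partial B^{t_k}$ such that $v_k'=\Psi_{t_k}v_k$ satisfies $\|v_k-Jv_k'\|\to0$. Then $\|v_k'\|\to\Lambda$, and by the Lipschitz property
\[
\|v_k'-\Psi_{t_k}v_k'\|=\|\Psi_{t_k}v_k-\Psi_{t_k}Jv_k'\|\to0 .
\]
By equicontinuity, a subsequence of $v_k'$ converges. Its limit is a fixed point of $\Phi'$ of norm $\Lambda$, which is impossible.

By the claim and Lemma~\ref{lem:compare}, for small $t$ the linear homotopy from $\Phi^t$ to $J\Psi_t$ has no fixed point on $\partial B^t$. The map $J\Psi_t$ takes values in the closed subspace $J\cB(X')$, where it is conjugate to $\Psi_t$. The reduction property of the degree \cite{gd} and the convergence $\Psi_t\to\Phi'$ now give
\[
\deg(I-\Phi^t,B^t,0)=\deg(I-\Psi_t,B',0)=\deg(I-\Phi',B',0)\ne0 .\qedhere
\]
\end{proof}

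\appendix
\section{}\label{app}

We record the classical estimate for the decaying solution of \eqref{eq:ode}, in the form used in Section~\ref{sec:period}.

\begin{lemma}\label{lem:riccati}
Let $U$ be a Riemann surface with charts $\zeta$ that differ by translations, on which the flow $\zeta\mapsto\zeta-s$ is defined for all $s\ge0$. Let $R$ be holomorphic on $U$ with $|R|\le C$, and let $N\ge C+2$. Then the equation
\begin{equation}\label{eq:int}
\eta(\zeta)=\int_0^\infty e^{-2Ns}\,(R-\eta^2)(\zeta-s)\,ds
\end{equation}
has a unique continuous solution with $|\eta|\le1$. This solution is holomorphic, depends continuously on $R$ in the uniform norm, and satisfies $|\eta|\le(C+1)/(2N)$. The function $u=\exp\int(N+\eta)\,d\zeta$ solves $u''=(N^2+R)u$.
\end{lemma}

\begin{proof}
For $|\eta|\le1$, the right-hand side of \eqref{eq:int} is bounded by $(C+1)/(2N)<1$. It has Lipschitz constant $1/N$ in $\eta$ and $1/(2N)$ in $R$, and it preserves holomorphic functions. The contraction principle gives all the assertions about $\eta$.

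Differentiating \eqref{eq:int} and integrating by parts gives $\eta'=R-\eta^2-2N\eta$. Hence $u''/u=\eta'+(N+\eta)^2=N^2+R$.
\end{proof}

\end{document}
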